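# One-sided Efron–Stein inequalities for random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the signed mean value trace inequality conjectured by Paulin, Mackey and Tropp, and it determines every function for which such an inequality holds. Combined with the method of exchangeable pairs, the result gives matrix versions of the one-sided exponential and polynomial Efron–Stein inequalities of Boucheron, Bousquet, Lugosi and Massart. Applications include concentration for self-bounding matrix functions and a nonlinear matrix Rosenthal inequality. An example shows that Talagrand's convex concentration inequality does not extend to matrices with the natural Lipschitz parameter.

## 1. Introduction.

The upper tail of a real function of independent random variables is controlled by how much the function can *drop* when one input is resampled. The one-sided Efron–Stein inequalities [2, 4] quantify this principle. They underlie standard bounds for self-bounding functions, suprema of empirical processes and convex functions, where a two-sided variance proxy may be far too large.

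Mackey, Jordan, Chen, Farrell and Tropp [11] carried Chatterjee's method of exchangeable pairs [5] over to random matrices by means of a mean value trace inequality. Nonlinear matrix concentration has since been developed through exchangeable pairs [14], entropy [7, 8] and Markov semigroups [1, 9]. To our knowledge, the general-purpose bounds in this literature charge for increments of both signs. Paulin, Mackey and Tropp [14] identified the ingredient that a one-sided theory lacks. They conjectured that, for all Hermitian $A,B,C$ and all $s>0$,

$$
\operatorname{tr}[C(e^A-e^B)]\le \tfrac12\operatorname{tr}\big[(s(A-B)_+^2+s^{-1}C_+^2)\,e^A+(s(A-B)_-^2+s^{-1}C_-^2)\,e^B\big],\tag{1.1}
$$

and they proposed a companion inequality for integer powers. We are not aware of an earlier proof.

This paper establishes (1.1) and builds the one-sided theory. Theorem 3.1 shows that the exponential can be replaced by a function $f$ exactly when $f'$ is nonnegative, nondecreasing and convex. From this result, we derive tail bounds (Theorem 4.1), an exponential Efron–Stein inequality (Theorem 5.1) and polynomial moment inequalities (Theorem 6.1). None of them requires symmetry or commutativity.

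As applications, we treat self-bounding matrix functions (Corollaries 4.2 and 6.2) and regularized sample covariance matrices (Corollary 4.3). Section 7 marks a limit of the theory: the scalar passage from one-sided bounds to convex concentration breaks down for matrices, and its conclusion is false.

### 1.1. Notation and preliminaries.

Matrices are $d\times d$ and Hermitian unless we say otherwise. We write $\preccurlyeq$ for the positive-semidefinite (psd) order, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\bar{\operatorname{tr}}=d^{-1}\operatorname{tr}$. The positive and negative parts of $M$ are the psd matrices with $M=M_+-M_-$ and $M_+M_-=0$. Thus $|M|=M_++M_-$, and $M_+^2$ means $(M_+)^2$. For a random matrix, $\|X\|_{L_p}:=(\mathbb E\,\bar{\operatorname{tr}}|X|^p)^{1/p}$.

We need three standard tools.

*The generalized Klein inequality* [11, Proposition 3.5]. If $\sum_k\varphi_k(x)\psi_k(y)\ge0$ for all real $x,y$, then $\operatorname{tr}\sum_k\varphi_k(A)\psi_k(B)\ge0$.

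*The matrix Laplace transform method* [11, Proposition 3.3]. Put $m(\theta):=\mathbb E\,\bar{\operatorname{tr}}\,e^{\theta X}$. For $\theta>0$,

$$
\mathbb P\{\lambda_{\max}(X)\ge t\}\le d\,e^{-\theta t}m(\theta),\qquad \mathbb E\lambda_{\max}(X)\le\theta^{-1}[\log d+\log m(\theta)].\tag{1.2}
$$

*The Young inequality for matrix entropy* [11, Proposition A.3]. If $M$ is a bounded random matrix and $\Omega$ is a random psd matrix with $\mathbb E\,\bar{\operatorname{tr}}\,\Omega=1$, then

$$
\mathbb E\,\bar{\operatorname{tr}}[M\Omega]\le\log\mathbb E\,\bar{\operatorname{tr}}\,e^{M}+\mathbb E\,\bar{\operatorname{tr}}[\Omega\log\Omega].\tag{1.3}
$$

## 2. Exchangeable pairs and one-sided variance.

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates in Polish spaces, and let $H$ be a measurable matrix-valued function with $\mathbb E\|H(Z)\|<\infty$. Write $z^{i\leftarrow y}$ for the vector $z$ with its $i$th coordinate replaced by $y$. Given an independent copy $Z'$ of $Z$, define

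$$
X:=H(Z)-\mathbb EH(Z)\qquad\text{and}\qquad X^{(i)}:=H(Z^{i\leftarrow Z_i'})-\mathbb EH(Z).
$$

Each pair $(X,X^{(i)})$ is exchangeable.

### 2.1. Splittings.

A matrix increment may rise in some directions and fall in others. We therefore divide it between its two endpoints.

**Definition 2.1** (Splitting; one-sided variance). A *splitting* of $H$ is a family of measurable psd-valued maps $P_i$ such that

$$
H(z)-H(z^{i\leftarrow y})=P_i(z,y)-P_i(z^{i\leftarrow y},z_i)\qquad\text{for all } i,z,y.
$$

The splitting is *orthogonal* if the two terms on the right always have product zero. Set $\kappa:=1$ for an orthogonal splitting and $\kappa:=2$ otherwise. The *one-sided variance* is the random matrix $V:=V(Z)$, where

$$
V(z):=\sum_{i=1}^nV_i(z)\qquad\text{and}\qquad V_i(z):=\mathbb E\,P_i(z,Z_i')^2.
$$

**Example 2.2** (Positive parts). The choice $P_i(z,y)=(H(z)-H(z^{i\leftarrow y}))_+$ is orthogonal. It yields

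$$
V=V_+:=\sum_i\mathbb E\big[(X-X^{(i)})_+^2\,\big|\,Z\big],
$$

which is the matrix form of the proxy in [2, 4]. It is dominated by the two-sided proxy $\sum_i\mathbb E[(X-X^{(i)})^2\mid Z]$.

**Example 2.3** (Leaving one out). Suppose that $H_i(z)\preccurlyeq H(z)$, where $H_i$ does not depend on $z_i$. Then $P_i(z,y)=H(z)-H_i(z)$ is a splitting, and $V=\sum_i(H(Z)-H_i(Z))^2$.

For scalars, the first proxy never exceeds the second. That comparison fails for matrices because the square is not operator monotone, so we treat both.

### 2.2. The method of exchangeable pairs.

The pairs $(X,X^{(i)})$ need not satisfy the linear regression condition of [11]. We compensate with an interpolation, in the spirit of Chatterjee's covariance identity [6] and the kernel couplings of [14].

Draw another copy $\widetilde Z$ of $Z$ and uniform variables $\xi_1,\dots,\xi_n$ on $[0,1]$, all independently. For $u\in[0,1]$, let $Z^u$ have $i$th coordinate $Z_i$ when $\xi_i\le u$ and $\widetilde Z_i$ otherwise. The pair $(Z,Z^u)$ is exchangeable. Define

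$$
\begin{aligned}
P_i&:=P_i(Z,Z_i'), & U_i^u&:=P_i\big((Z^u)^{i\leftarrow Z_i},Z_i'\big),\\
Q_i&:=P_i(Z^{i\leftarrow Z_i'},Z_i), & W_i^u&:=P_i\big((Z^u)^{i\leftarrow Z_i'},Z_i\big).
\end{aligned}
$$

Then $X-X^{(i)}=P_i-Q_i$. Interchanging $Z_i$ and $Z_i'$ preserves the joint law of the underlying variables, and it effects the swap

$$
(X,P_i,U_i^u)\longleftrightarrow(X^{(i)},Q_i,W_i^u).\tag{2.1}
$$

**Lemma 2.4** (Method of exchangeable pairs). *Let $f:\mathbb R\to\mathbb R$ be continuous. Assume that $\mathbb E\|X\|^p$ and $\mathbb E\|f(X)\|^{p/(p-1)}$ are finite for some $p>1$. Then*

$$
\mathbb E\operatorname{tr}[Xf(X)]=\frac12\int_0^1\sum_{i=1}^n\mathbb E\operatorname{tr}\big[(U_i^u-W_i^u)(f(X)-f(X^{(i)}))\big]\,du .
$$

*Proof.* Put $\phi(u):=\mathbb E\operatorname{tr}[(H(Z^u)-\mathbb EH(Z))f(X)]$. Then $\phi(1)=\mathbb E\operatorname{tr}[Xf(X)]$, and $\phi(0)=0$ by independence. If each coordinate is given its own parameter $u_i$, the expectation is affine in each $u_i$. Therefore,

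$$
\phi'(u)=\sum_i\mathbb E\operatorname{tr}\big[\big(H((Z^u)^{i\leftarrow Z_i})-H((Z^u)^{i\leftarrow Z_i'})\big)f(X)\big]=\sum_i\mathbb E\operatorname{tr}[(U_i^u-W_i^u)f(X)].
$$

By (2.1), the $i$th term also equals $-\mathbb E\operatorname{tr}[(U_i^u-W_i^u)f(X^{(i)})]$. Average the two expressions and integrate. ∎

## 3. The signed mean value trace inequality.

To use Lemma 2.4, we must bound the product of two differences so that each half of an increment is weighted only at its own endpoint. Call a function $f\in C^1(\mathbb R)$ *admissible* if $f'$ is nonnegative, nondecreasing and convex.

**Theorem 3.1** (Signed mean value trace inequality). *Let $f\in C^1(\mathbb R)$. The inequality*

$$
\operatorname{tr}[C(f(A)-f(B))]\le\tfrac12\operatorname{tr}\big[(s(A-B)_+^2+s^{-1}C_+^2)f'(A)+(s(A-B)_-^2+s^{-1}C_-^2)f'(B)\big]\tag{3.1}
$$

*holds in every dimension, for all Hermitian $A,B,C$ and all $s>0$, if and only if $f$ is admissible.*

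The choice $f(t)=e^t$ proves (1.1). The choices $f(t)=t$ and $f(t)=t_+^q$ for $q\ge2$ give the inequality for every positive integer power of psd matrices. Positivity cannot be dropped there. With $A^q$ on the left and $q|A|^{q-1}$ on the right, the inequality fails for each $q\ge2$ when $d=1$, $A=0$, $B=-1$, $C=(-1)^{q+1}$ and $s$ is large.

The unsigned predecessors of (3.1) are [11, Lemma 3.4], where $C$ is a difference of monotone functions of $A$ and $B$, and the extensions to general $C$ in [9, 14]. The generalized Klein inequality does not apply to (3.1), because $(A-B)_\pm$ is a function of neither $A$ nor $B$. Instead, we prove the result for one extremal function through a self-bounding argument. The necessity of admissibility is checked in Appendix A.

### 3.1. The squared hinge.

**Lemma 3.2** (Squared hinge). *Fix $A,B$, and put $K:=A_+$ and $L:=B_+$. Define*

$$
T(C):=\operatorname{tr}[C(K^2-L^2)]\qquad\text{and}\qquad\rho(C):=\operatorname{tr}[C_+^2K+C_-^2L].
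$$

*Then $T(C)\le2\sqrt{\rho(C)\,\rho(A-B)}$ for each Hermitian $C$.*

*Proof.* Write $D:=A-B$ and $Y:=K-L$. We use the identities

$$
K^2-L^2=KY+YK-Y^2=LY+YL+Y^2\tag{3.2}
$$

and

$$
\rho(Y)=\operatorname{tr}[Y^2L]+\operatorname{tr}Y_+^3.\tag{3.3}
$$

*Step 1: an upper bound.* Pair $C_+$ with the first expression in (3.2) and $C_-$ with the second:

$$
T(C)+\operatorname{tr}[|C|Y^2]=2\operatorname{Re}\operatorname{tr}[C_+KY]-2\operatorname{Re}\operatorname{tr}[C_-LY].
$$

Let $E$ be the orthogonal projector onto the range of $C_+$. Since $C_+=EC_+$ and $C_-=(I-E)C_-$, the two traces on the right are the Frobenius inner products

$$
\langle K^{1/2}C_+,\,K^{1/2}YE\rangle\qquad\text{and}\qquad\langle L^{1/2}C_-,\,L^{1/2}Y(I-E)\rangle .
$$

The squared norms of the first arguments sum to $\rho(C)$. Those of the second arguments sum to

$$
\operatorname{tr}[EYKY]+\operatorname{tr}[(I-E)YLY]=\operatorname{tr}[Y^2L]+\operatorname{tr}[EY^3]\le\rho(Y),
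$$

by (3.3). The Cauchy–Schwarz inequality gives

$$
T(C)+\operatorname{tr}[|C|Y^2]\le2\sqrt{\rho(C)\,\rho(Y)}.\tag{3.4}
$$

*Step 2: a lower bound when $C=D$.* Introduce $N:=K^2-L^2+Y_+^2-Y_-^2$. Since $-|D|\preccurlyeq D\preccurlyeq|D|$, we have

$$
T(D)+\operatorname{tr}[|D|Y^2]\ge\operatorname{tr}[DN].
$$

According to (3.2),

$$
N=LY+YL+2Y_+^2=KY+YK-2Y_-^2.
$$

Now $D=Y+B_--A_-$, while $B_-L=0$ and $A_-K=0$. Use the first form of $N$ against $Y$ and $B_-$, and the second against $A_-$:

$$
\operatorname{tr}[DN]=2\rho(Y)+2\operatorname{tr}[B_-Y_+^2]+2\operatorname{tr}[A_-Y_-^2]\ge2\rho(Y).
$$

*Step 3: self-bounding.* Step 2 and (3.4) with $C=D$ show that $\rho(Y)\le\sqrt{\rho(D)\rho(Y)}$. Hence $\rho(Y)\le\rho(D)$. Insert this bound in (3.4), and discard the nonnegative term $\operatorname{tr}[|C|Y^2]$. ∎

### 3.2. Proof of Theorem 3.1: Sufficiency.

Both sides of (3.1) are linear in $f$ and vanish for constants. For $f(t)=t$, the inequality reads $\operatorname{tr}[CD]\le\frac12\operatorname{tr}[sD^2+s^{-1}C^2]$, which is true. For $f(t)=(t-r)_+^2$, apply Lemma 3.2 to $A-rI$ and $B-rI$, and use $2\sqrt{ab}\le sa+s^{-1}b$.

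Now let $f$ be admissible, and choose $\alpha$ below the spectra of $A$ and $B$. Since $f'$ is convex and nondecreasing, there is a locally finite positive measure $\nu$ on $[\alpha,\infty)$ for which

$$
f(t)=f(\alpha)+f'(\alpha)(t-\alpha)+\frac12\int(t-r)_+^2\,d\nu(r)\qquad\text{for } t\ge\alpha.\tag{3.5}
$$

As $f'(\alpha)\ge0$, the inequality for $f$ follows by integration. ∎

### 3.3. Splittings that are not orthogonal.

Suppose that $P,Q,U,W$ are psd and that $A-B=P-Q$. For a weight function $g\ge0$, consider the inequality

$$
\operatorname{tr}[(U-W)(f(A)-f(B))]\le\tfrac12\operatorname{tr}\big[(sP^2+s^{-1}U^2)g(A)+(sQ^2+s^{-1}W^2)g(B)\big].\tag{3.6}
$$

When $PQ=UW=0$ and $f$ is admissible, Theorem 3.1 gives (3.6) with $g=f'$. Without orthogonality, a factor of two suffices.

**Proposition 3.3** (General splittings). *Inequality (3.6) holds for all $s>0$ in each of the following cases:*

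1. *$f(t)=t_+^q$ and $g(t)=4t_+^{q-1}$, where $1<q\le2$;*
2. *$f$ is admissible and $g=2f'$.*

*Proof.* For the first case, put $K:=A_+$, $L:=B_+$ and $Y:=K^{q/2}-L^{q/2}$. Define

$$
T(C):=\operatorname{tr}[C(K^q-L^q)],\qquad S:=\operatorname{tr}[Y^2(K+L)],\qquad\rho(U,W):=\operatorname{tr}[U^2K^{q-1}+W^2L^{q-1}].
$$

Apply (3.2) to $K^{q/2}$ and $L^{q/2}$, discard the term $-\operatorname{tr}[(U+W)Y^2]$, and use Cauchy–Schwarz:

$$
T(U-W)\le2\operatorname{Re}\operatorname{tr}[UK^{q/2}Y]-2\operatorname{Re}\operatorname{tr}[WL^{q/2}Y]\le2\sqrt{\rho(U,W)\,S}.\tag{3.7}
$$

For $x\ge y\ge0$, we have $yx^{q/2}\le xy^{q/2}$. It follows that

$$
(x+y)(x^{q/2}-y^{q/2})^2\le(x-y)(x^q-y^q).
$$

This inequality is symmetric in $x$ and $y$. Consequently, for all real $x,y$,

$$
(x_++y_+)(x_+^{q/2}-y_+^{q/2})^2\le(x-y)(x_+^q-y_+^q).
$$

The generalized Klein inequality yields $S\le T(A-B)=T(P-Q)$. Together with (3.7), this gives $S\le4\rho(P,Q)$. Therefore,

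$$
T(U-W)\le4\sqrt{\rho(U,W)\rho(P,Q)}\le2\big[s\rho(P,Q)+s^{-1}\rho(U,W)\big],
$$

as claimed.

For the second case, use (3.5) and the first case with $q=2$. The linear term is covered by the bounds $\operatorname{tr}(P-Q)^2\le\operatorname{tr}[P^2+Q^2]$ and $\operatorname{tr}(U-W)^2\le\operatorname{tr}[U^2+W^2]$. ∎

### 3.4. The comparison lemma.

We now combine the trace inequality with the method of exchangeable pairs. Let $\tau$ be independent of everything else, equal to $1$ with probability $1/2$, and otherwise spread over $(0,1)$ according to the measure $du/(4\sqrt u)$. Set $Z^\circ:=Z^\tau$. The pair $(Z,Z^\circ)$ is exchangeable, so

$$
X^\circ:=H(Z^\circ)-\mathbb EH(Z)\qquad\text{and}\qquad V^\circ:=V(Z^\circ)
$$

have the same joint law as $X$ and $V$.

**Lemma 3.4** (Comparison). *Let $f$ satisfy the hypotheses of Lemma 2.4. Suppose that (3.6) holds with a weight $g\ge0$, for all $s\ge1$, whenever $(A,B,P,Q,U,W)=(X,X^{(i)},P_i,Q_i,U_i^u,W_i^u)$. Then*

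$$
\mathbb E\operatorname{tr}[Xf(X)]\le2\,\mathbb E\operatorname{tr}[V^\circ g(X)].
$$

*In particular, $g=\kappa f'$ is allowed when $f$ is admissible.*

*Proof.* Apply (3.6) with $s=u^{-1/2}$ inside the identity of Lemma 2.4. By (2.1), the two halves of the bound have the same expectation. Thus

$$
\mathbb E\operatorname{tr}[Xf(X)]\le\frac12\int_0^1\sum_i\mathbb E\operatorname{tr}\big[(u^{-1/2}P_i^2+u^{1/2}(U_i^u)^2)\,g(X)\big]\,du.
$$

Integrating out $Z_i'$ turns $P_i^2$ into $V_i(Z)$, and it turns $(U_i^u)^2$ into $V_i((Z^u)^{i\leftarrow Z_i})$. The event $\{\xi_i\le u\}$ has probability $u$, and it is independent of the pair $(Z,(Z^u)^{i\leftarrow Z_i})$. On this event, $(Z^u)^{i\leftarrow Z_i}=Z^u$. Since the traces are nonnegative,

$$
u\,\mathbb E\operatorname{tr}[(U_i^u)^2g(X)]\le\mathbb E\operatorname{tr}[V_i(Z^u)g(X)].
$$

Sum over $i$ to obtain

$$
\mathbb E\operatorname{tr}[Xf(X)]\le\int_0^1\mathbb E\operatorname{tr}\big[(V(Z)+V(Z^u))\,g(X)\big]\frac{du}{2\sqrt u}=2\,\mathbb E\operatorname{tr}[V^\circ g(X)].
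$$

The last assertion follows from Theorem 3.1 and Proposition 3.3. ∎

## 4. Exponential concentration.

Our first probabilistic result converts an almost sure bound on the one-sided variance into tail bounds.

**Theorem 4.1** (One-sided matrix concentration). *Assume that $H$ and its splitting are bounded. Suppose that, for constants $c\ge0$ and $v>0$,*

$$
V\preccurlyeq cX+vI\qquad\text{almost surely.}
$$

*Then, for all $t\ge0$,*

$$
\mathbb P\{\lambda_{\max}(X)\ge t\}\le d\exp\Big\{\frac{-t^2}{4\kappa(v+ct)}\Big\}.
$$

*Furthermore,*

$$
\mathbb E\lambda_{\max}(X)\le2\sqrt{\kappa v\log d}+2\kappa c\log d .
$$

*If, in addition, $P_i(z,y)\preccurlyeq RI$ for all $i,z,y$, then*

$$
\mathbb P\{\lambda_{\min}(X)\le-t\}\le d\exp\Big\{\frac{-t^2}{48v+(4R+40c)t}\Big\}.
$$

When $V_+\preccurlyeq vI$, the upper tail is at most $d\,e^{-t^2/4v}$, which has the same exponent as the scalar bound in [4]. Maurer [12] obtained scalar lower tail bounds from one-sided hypotheses, and Paulin [13] treated scalar self-bounding functions by exchangeable pairs. We have not optimized the constants in the lower tail. The proof follows two applications.

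### 4.1. Application: Self-bounding matrix functions.

In the setting of Example 2.3, write $Y:=H(Z)$ and $\Delta_i:=H(Z)-H_i(Z)\succcurlyeq0$. We call $H$ *self-bounding* if $\sum_i\Delta_i\preccurlyeq Y$. The scalar notion was studied in [3].

**Corollary 4.2** (Self-bounding matrices). *Let $H$ be bounded and self-bounding, with $H(z)-H_i(z)\preccurlyeq RI$ for all $i,z$. Assume that $\mu:=\lambda_{\max}(\mathbb EY)>0$. For all $t\ge0$,*

$$
\mathbb P\{\lambda_{\max}(Y-\mathbb EY)\ge t\}\le d\,e^{-t^2/(8R(\mu+t))}
$$

*and*

$$
\mathbb P\{\lambda_{\min}(Y-\mathbb EY)\le-t\}\le d\,e^{-t^2/(48R(\mu+t))}.
$$

*Proof.* We have $V=\sum_i\Delta_i^2\preccurlyeq RY\preccurlyeq RX+R\mu I$. Apply Theorem 4.1 with $c=R$, $v=R\mu$ and $\kappa\le2$. ∎

For an example, attach a psd matrix $A_e$ to each element $e$ of a finite set, and let $Z_1,\dots,Z_n$ be independent random subsets. The sum of $A_e$ over the union $\bigcup_iZ_i$ is self-bounding, since $\Delta_i$ can be taken as the sum over the elements covered by $Z_i$ alone. This includes the Laplacian of a union of independent random graphs in which repeated edges count once.

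### 4.2. Application: Regularized sample covariance.

**Corollary 4.3** (Ridge smoother). *Let $Z_1,\dots,Z_n$ be independent random vectors in $\mathbb C^d$ with $Z_i^*Z_i\le b$. For $\gamma>0$, form $S:=\sum_iZ_iZ_i^*$ and $\Pi:=S(S+\gamma I)^{-1}$. Then, for all $t\ge0$,*

$$
\mathbb P\{\lambda_{\max}(\Pi-\mathbb E\Pi)\ge t\}\le d\,e^{-\gamma t^2/2b}.
$$

*Proof.* Put $G:=(S+\gamma I)^{-1}$ and $G_i:=(S-Z_iZ_i^*+\gamma I)^{-1}$, and let $k_i:=Z_i^*G_iZ_i\le b/\gamma$. By the Sherman–Morrison formula, removing $Z_i$ decreases $\Pi=I-\gamma G$ by

$$
\Delta_i=\gamma(G_i-G)=\frac{\gamma\,G_iZ_iZ_i^*G_i}{1+k_i}=\gamma(1+k_i)\,GZ_iZ_i^*G .
$$

Since $\gamma G_i^2\preccurlyeq G_i$, we have $\|\Delta_i\|\le k_i/(1+k_i)$. Hence $\Delta_i^2\preccurlyeq b\,GZ_iZ_i^*G$, and

$$
V\preccurlyeq b\,GSG\preccurlyeq\frac{b}{4\gamma}I.
$$

Apply Theorem 4.1 with $c=0$. ∎

This bound depends on neither $n$ nor the distributions. An almost sure bound on the two-sided proxy cannot deliver it. For i.i.d. vectors that vanish with probability $1/2$, that proxy grows linearly with $n$ on the event $S=0$.

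### 4.3. Proof of Theorem 4.1.

Fix $\theta>0$. The function $f(t)=e^{\theta t}$ is admissible, so Lemma 3.4 bounds the derivative of the trace moment generating function:

$$
m'(\theta)=\mathbb E\,\bar{\operatorname{tr}}[Xe^{\theta X}]\le2\kappa\theta\,\mathbb E\,\bar{\operatorname{tr}}[V^\circ e^{\theta X}].\tag{4.1}
$$

By hypothesis, $V^\circ\preccurlyeq cX^\circ+vI$. Exchangeability and the generalized Klein inequality show that

$$
\mathbb E\,\bar{\operatorname{tr}}[(X-X^\circ)e^{\theta X}]=\tfrac12\,\mathbb E\,\bar{\operatorname{tr}}[(X-X^\circ)(e^{\theta X}-e^{\theta X^\circ})]\ge0.
$$

Therefore, $m'(\theta)\le2\kappa\theta\,[c\,m'(\theta)+v\,m(\theta)]$. Since $m(0)=1$, integration gives

$$
\log m(\theta)\le\int_0^\theta\frac{2\kappa vr}{1-2\kappa cr}\,dr\le\frac{\kappa v\theta^2}{1-2\kappa c\theta}\qquad\text{when } 2\kappa c\theta<1.\tag{4.2}
$$

The upper tail follows from (1.2) with $\theta=t/(2\kappa(v+ct))$. For the expectation, take $\theta^{-1}=2\kappa c+y$ in (1.2), which yields

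$$
\mathbb E\lambda_{\max}(X)\le(2\kappa c+y)\log d+\kappa v/y.
$$

Minimize over $y>0$. The lower tail is proved in Appendix B. ∎

## 5. The exponential Efron–Stein inequality.

When $V$ has no useful almost sure bound, its trace moment generating function can serve instead.

**Theorem 5.1** (One-sided exponential Efron–Stein). *Assume that $H$ and its splitting are bounded. For $\psi>0$ and $0\le\theta<\sqrt{\psi/2\kappa}$,*

$$
\log\mathbb E\,\bar{\operatorname{tr}}\,e^{\theta X}\le\Big(1-\sqrt{1-2\kappa\theta^2/\psi}\Big)\log\mathbb E\,\bar{\operatorname{tr}}\,e^{\psi V}.
$$

With $V=V_+$, this is a matrix version of [4, Theorem 2] and a one-sided version of the exponential inequality in [14]. The proof decouples (4.1) by entropy duality, as in [11, Appendix A].

*Proof.* Write $\Lambda:=\log m$, $\ell:=\log\mathbb E\,\bar{\operatorname{tr}}\,e^{\psi V}$ and $\beta:=2\kappa/\psi$. The matrix $\Omega:=e^{\theta X}/m(\theta)$ satisfies $\mathbb E\,\bar{\operatorname{tr}}[\Omega\log\Omega]=\theta\Lambda'-\Lambda$. Apply (1.3) with $M=\psi V^\circ$ to the right-hand side of (4.1):

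$$
\Lambda'\le\beta\theta\,(\ell+\theta\Lambda'-\Lambda).
$$

This inequality says that $(\ell-\Lambda(\theta))(1-\beta\theta^2)^{-1/2}$ is nondecreasing in $\theta$. Its value at zero is $\ell$, and the result follows. ∎

## 6. Polynomial moment inequalities.

The general form of Theorem 3.1 also gives moment bounds, which do not require boundedness.

**Theorem 6.1** (One-sided polynomial Efron–Stein). *Suppose that $\mathbb E\|X\|^p<\infty$. If $p\ge3$, then*

$$
\|X_+\|_{L_p}\le\sqrt{2\kappa(p-1)}\;\|V\|_{L_{p/2}}^{1/2}.
$$

*If $2<p<3$, the same bound holds with the constant $\sqrt8$.*

For $V=V_+$, this extends [2, Theorem 2] to matrices. The factor $\sqrt p$ has the correct order, as sums of scalar Gaussian variables show.

### 6.1. Application: A nonlinear matrix Rosenthal inequality.

**Corollary 6.2** (Moments of self-bounding matrices). *Let $H$ be self-bounding, in the notation of Section 4.1, and put $M:=\max_i\|\Delta_i\|$. If $p\ge3$ and $\mathbb E\|Y\|^p<\infty$, then*

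$$
\|Y\|_{L_p}\le\Big[\|\mathbb EY\|_{L_p}^{1/2}+2\sqrt{p-1}\,(\mathbb EM^p)^{1/2p}\Big]^2.
$$

A sum of independent psd matrices is self-bounding, so this is a nonlinear counterpart of [11, Corollary 7.4].

*Proof.* Since $V\preccurlyeq MY$, the Cauchy–Schwarz inequality gives $\|V\|_{L_{p/2}}\le(\mathbb EM^p)^{1/p}\|Y\|_{L_p}$. Moreover, $0\preccurlyeq Y\preccurlyeq\mathbb EY+X_+$. By Theorem 6.1, the number $y:=\|Y\|_{L_p}^{1/2}$ satisfies

$$
y^2\le\|\mathbb EY\|_{L_p}+2\sqrt{p-1}\,(\mathbb EM^p)^{1/2p}\,y.
$$

Solve this quadratic inequality. ∎

### 6.2. Proof of Theorem 6.1.

Take $f(t)=t_+^{p-1}$, so that $Xf(X)=X_+^p$. Lemma 3.4 applies with $g(t)=a\,t_+^{p-2}$. For $p\ge3$, the function $f$ is admissible, and we may take $a=\kappa(p-1)$. For $2<p<3$, Proposition 3.3 allows $a=4$. Hölder's inequality, for the trace and then for the expectation, gives

$$
\|X_+\|_{L_p}^p\le2a\,\mathbb E\,\bar{\operatorname{tr}}[V^\circ X_+^{p-2}]\le2a\,\|V\|_{L_{p/2}}\|X_+\|_{L_p}^{p-2}.
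$$

Cancel the common factor and take a square root. ∎

## 7. Convex functions.

A real convex $1$-Lipschitz function of independent variables in $[-1,1]$ has subgaussian tails [10, 15]. The upper tail follows from a one-sided bound, because convexity controls each drop by a partial derivative. For matrices, the natural Lipschitz condition is $\sum_i(\partial_iF)^2\preccurlyeq I$, which suffices for Gaussian inputs [9]. One might expect it to give $\mathbb E\lambda_{\max}(F-\mathbb EF)=O(\sqrt{\log d})$ for bounded inputs when $F$ is convex in the psd order. This is false.

**Theorem 7.1** (Failure of convex concentration). *For each $n$, there is a smooth function $F$ from $[-1,1]^n$ to the Hermitian matrices of dimension $n+1$ with the following properties. It is convex in the psd order, it satisfies $\sum_i(\partial_iF)^2\preccurlyeq I$ throughout the cube, and*

$$
\lambda_{\max}\big(F(\varepsilon)-\mathbb EF(\varepsilon)\big)=n^{1/10}/40\qquad\text{almost surely}
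$$

*when $\varepsilon$ is a vector of independent Rademacher variables.*

Convexity gives $X-X^{(i)}\preccurlyeq(Z_i-Z_i')\,\partial_iF(Z)$. Thus a semidefinite upper bound on the increments cannot replace the splitting in Theorem 4.1.

*Proof.* In this proof, $|\cdot|$ is the Euclidean norm. Set $k:=n^{1/5}$ and $\varphi(t):=(3t-t^3)/2$. On $[-1,1]$, we have $|\varphi|\le1$, $|\varphi''|\le3$ and $\varphi'(t)=\frac32(1-t^2)$. Define

$$
u(x):=1-|x|^2/n,\qquad h(x):=e^{-ku(x)},\qquad w(x):=\sqrt{k/n}\;h(x)\,(\varphi(x_i))_{i=1}^n .
$$

We take $F:=G/40$, where

$$
G(x):=\frac{11|x|^2}{\sqrt n}\,I+\frac12\operatorname{diag}(0,x_1^2,\dots,x_n^2)+\begin{bmatrix}0&w(x)^{\mathsf T}\\w(x)&0\end{bmatrix}.
$$

At a vertex $\varepsilon$, the first two terms are constant and $w(\varepsilon)=\sqrt{k/n}\,\varepsilon$. Hence $\lambda_{\max}(G(\varepsilon)-\mathbb EG(\varepsilon))=|w(\varepsilon)|=n^{1/10}$.

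*The Lipschitz bound.* For each direction $\delta\in\mathbb R^n$,

$$
|\partial_\delta h|\le2k|\delta|/\sqrt n\qquad\text{and}\qquad|\partial_\delta^2h|\le6k^2|\delta|^2/n.\tag{7.1}
$$

Since $\sum_i\varphi'(x_i)^2\le\frac94nu$, the product rule gives

$$
\sum_i|\partial_iw|^2\le\tfrac92\,ku\,e^{-2ku}+8k^3/n\le9.
$$

The square of a sum of three Hermitian matrices is dominated by three times the sum of their squares. Therefore,

$$
\sum_i(\partial_iG)^2\preccurlyeq3(484+1+9)I\preccurlyeq40^2I.
$$

*Convexity.* Write $\partial_\delta^2w=r+r'$, where $r_i:=\sqrt{k/n}\,h\,\varphi''(x_i)\delta_i^2$. Then $|r_i|\le3\sqrt{k/n}\,\delta_i^2$. By (7.1), the remaining terms satisfy

$$
|r'|\le(6k^{3/2}+6k^{5/2})|\delta|^2/n\le12|\delta|^2/\sqrt n .
$$

Fix a unit vector $(\alpha,y)\in\mathbb C\times\mathbb C^n$. At this vector, the quadratic form of the second derivative of the last term of $G$ has magnitude at most

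$$
2|\alpha|\sum_i|y_i||r_i|+2|\alpha||y||r'|\le\sum_i|y_i|^2\delta_i^2+\Big(\frac{9k}{n}+\frac{12}{\sqrt n}\Big)|\delta|^2\le\sum_i|y_i|^2\delta_i^2+\frac{21|\delta|^2}{\sqrt n}.
$$

The first two terms of $G$ contribute $\sum_i|y_i|^2\delta_i^2+22|\delta|^2/\sqrt n$. Hence $\partial_\delta^2G\succcurlyeq0$. ∎

## Appendix A. Proof of Theorem 3.1: Necessity.

Assume (3.1). With $d=1$, $A=B=x$ and $C=1$, it gives $f'(x)\ge0$.

Next, take $d=1$, $A=x>y=B$, $C=x-y$ and $s=1$. We obtain

$$
\sigma(y,x):=\frac{f(x)-f(y)}{x-y}\le f'(x).
$$

It follows that $x\mapsto\sigma(y,x)$ has nonnegative derivative for $x>y$. Thus $f'(y)\le\sigma(y,x)\le f'(x)$, so $f'$ is nondecreasing.

Finally, take $d=2$ and $s=1$. Let $J$ have zero diagonal and unit off-diagonal entries, and choose $B=\operatorname{diag}(x,y)$, $A=B+\eta J$ and $C=\eta J$. The off-diagonal entry of $f(A)$ is $\eta$ times the divided difference of $f$ at the eigenvalues of $A$. Divide (3.1) by $\eta^2$, and let $\eta\downarrow0$:

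$$
\frac{1}{x-y}\int_y^xf'(t)\,dt\le\frac{f'(x)+f'(y)}2 .
$$

If the continuous function $f'$ were not convex, it would lie strictly above its chord on the interior of some interval. That would contradict the last display. ∎

## Appendix B. Proof of Theorem 4.1: The lower tail.

### B.1. A reversed trace inequality.

Suppose that $\theta>0$ and $\theta R\le1/2$, and that the psd matrices $P,Q,U,W$ are all dominated by $RI$. We claim that (3.6) holds for $s\ge1$ with

$$
f(t)=-e^{-\theta t}\qquad\text{and}\qquad g(t)=5\theta e^{-\theta t}.
$$

Put $K:=e^{-\theta A/2}$, $L:=e^{-\theta B/2}$ and $Y:=L-K$. Define

$$
T(C):=\operatorname{tr}[C(L^2-K^2)]\qquad\text{and}\qquad\rho(U,W):=\operatorname{tr}[U^2K^2+W^2L^2].
$$

Since $L^2-K^2=KY+YK+Y^2=LY+YL-Y^2$,

$$
\begin{aligned}
T(U-W)&=2\operatorname{Re}\operatorname{tr}[UKY]-2\operatorname{Re}\operatorname{tr}[WLY]+\operatorname{tr}[(U+W)Y^2]\\
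&\le2\sqrt{2\rho(U,W)}\,\|Y\|_F+2R\|Y\|_F^2.
\end{aligned}\tag{B.1}
$$

The scalar inequality $4(e^{x/2}-e^{y/2})^2\le(x-y)(e^x-e^y)$ and the generalized Klein inequality give $4\|Y\|_F^2\le\theta\,T(P-Q)$. Apply (B.1) to $(P,Q)$ to see that $3\|Y\|_F\le2\theta\sqrt{2\rho(P,Q)}$. Substitute this estimate back into (B.1):

$$
T(U-W)\le\tfrac83\theta\sqrt{\rho(U,W)\rho(P,Q)}+\tfrac89\theta\,\rho(P,Q)\le\tfrac52\theta\big[s\rho(P,Q)+s^{-1}\rho(U,W)\big].
$$

This proves the claim.

### B.2. The differential inequality.

Let $\Lambda_-(\theta):=\log m(-\theta)$. This function is convex, and $\Lambda_-(0)=\Lambda_-'(0)=0$. Hence $\Lambda_-$ and $\Lambda_-'$ are nonnegative for $\theta\ge0$. Assume that $\theta R\le1/2$ and $c\theta\le1/20$, and put $\Omega:=e^{-\theta X}/m(-\theta)$. The claim and Lemma 3.4 yield

$$
\Lambda_-'(\theta)\le10\theta\,\mathbb E\,\bar{\operatorname{tr}}[V^\circ\Omega]\le10\theta v+10c\theta\,\mathbb E\,\bar{\operatorname{tr}}[X^\circ\Omega].
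$$

Apply (1.3) with $M=\theta X^\circ$, and then use (4.2) with $\kappa\le2$:

$$
\theta\,\mathbb E\,\bar{\operatorname{tr}}[X^\circ\Omega]\le\log m(\theta)+\theta\Lambda_-'(\theta)-\Lambda_-(\theta)\le\tfrac52v\theta^2+\theta\Lambda_-'(\theta).
$$

It follows that $\Lambda_-'(\theta)\le\frac{45}{4}v\theta+\frac12\Lambda_-'(\theta)$, so $\Lambda_-(\theta)\le12v\theta^2$.

The choice $\theta=t/(24v+(2R+20c)t)$ meets both constraints on $\theta$, and it satisfies $12v\theta^2\le\theta t/2$. Apply (1.2) to $-X$ to finish the proof. ∎
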